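\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cfl}{\textsc{CFL}\xspace}
\newcommand{\ucfl}{\textsc{U-CFL}\xspace}
\newcommand{\ucflo}{\textsc{U-CFL-O}\xspace}
\DeclareMathOperator{\cost}{cost}
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Analysis of Multiple Swap Local Search for Uniform-Cost Capacitated Facility Location with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider \textsc{Capacitated Facility Location} when all facilities have the same opening cost and the capacities are arbitrary. Friggstad and Wu (2026) gave a $(3+\epsilon)$-approximation for this problem and extended it to the version with outliers. We give one short, self-contained proof of both results. The algorithm is plain local search: change the status of a bounded number of facilities and recompute the assignment. The analysis cuts an exchange forest greedily into small groups, and then reads off a single test swap that respects the outlier budget from a vertex of a polytope with two equations. As a by-product, the swap size drops from $(1/\epsilon)^{O(1/\epsilon)}$ to $O(1/\epsilon^2)$.
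\end{abstract}

\section{Introduction}
In facility location, one weighs the cost of opening facilities against the distance that clients must travel to reach them. An instance of \textsc{Capacitated Facility Location} (\cfl) consists of a metric $d$ on a set $V$ of $n$ points, split into clients $V_C$ and facilities $V_F$. Facility $i$ can be opened at most once, at cost $f_i\ge 0$, and can then serve up to $u_i$ clients. Every client must be assigned to an open facility, and the objective is the total opening cost plus the total distance from clients to their facilities.

We write \ucfl for the case of \emph{uniform} opening costs, in which every $f_i$ equals a common value $f$. In the more general problem \ucflo, the input also includes a number $z$, and up to $z$ clients, the \emph{outliers}, may be left unserved for free. Thus \ucfl is the case $z=0$.

\subsection{Our Results and Techniques}
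We give a simpler proof of the two main theorems of Friggstad and Wu~\cite{FW}.

\begin{theorem}\label{thm:ucfl}
For every fixed $\epsilon>0$, \ucfl has a polynomial-time $(3+\epsilon)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:ucflo}
For every fixed $\epsilon>0$, \ucflo has a polynomial-time $(3+\epsilon)$-approximation.
\end{theorem}

We prove Theorem~\ref{thm:ucflo} directly, and Theorem~\ref{thm:ucfl} follows. The algorithm is deterministic and, for $\epsilon\le 1$, solves $n^{O(1/\epsilon^2)}$ transportation problems.

The overall plan is that of~\cite{FW}. The difference between a local and a global optimum is described by a forest. This forest is cut into pieces of constant size, and the few facilities shared between pieces are affordable because opening costs are uniform. Three parts of the argument become simpler.

\begin{itemize}
\item \textbf{Outliers.} Swapping one piece may create too many outliers. In~\cite{FW} this is repaired by a second decomposition, adapted from~\cite{FKRS}. Pieces are merged into parts of similar size, the outliers of the two solutions are paired, the resulting caterpillar is cut into segments, and the parts on segment boundaries are accounted for separately. We replace all of this with Lemma~\ref{lem:vertex}. The point is that balanced swaps need not cover the forest: \emph{one} balanced swap of average quality is enough. Taking the same small fraction of every piece is balanced and has average quality, and passing to a vertex leaves only two pieces fractional.

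\item \textbf{Cutting the forest.} The pieces in~\cite{FW} come from classifying the nodes on each side by degree, removing leaves, shifting over layers, splitting nodes of high degree, and restoring the leaves. We use one greedy rule that treats all nodes alike (Lemma~\ref{lem:groups}).

\item \textbf{The algorithm.} A swap in~\cite{FW} may close arbitrarily many facilities and is found by dynamic programming. Our pieces are small on both sides, so swaps can be enumerated, and only one kind of operation is needed.
\end{itemize}

We also prove the two ingredients that~\cite{FW} takes from earlier papers, namely the exchange forest and the bound on the assignment cost. The only outside facts we use are textbook ones about transportation problems, flow decomposition and vertices of polytopes. Our neighbourhood differs from the one in~\cite{FW}, and we do not revisit the lower-bound examples given there for that neighbourhood.

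\subsection{Previous Work}
For \ucfl, Levi, Shmoys, and Swamy~\cite{LSS} obtained the ratio $5$. This was lowered to $4.562+\epsilon$ by Aardal et al.~\cite{ABGL}, to $4$ by Kao~\cite{Kao}, and to $3.733+\epsilon$ by Dabas, Garg, and Gupta~\cite{DGG}. The last paper also gave the first constant, $6.373+\epsilon$, for \ucflo. To our knowledge, \cite{FW} contains the only earlier proof of the ratio $3+\epsilon$ for either problem. For arbitrary opening costs, the first constant is due to P\'al, Tardos, and Wexler~\cite{PTW}, and Bansal, Garg, and Gupta~\cite{BGG} reached $5+\epsilon$. Dabas~\cite{Dabas} recently obtained $60/11+\epsilon$ for arbitrary opening costs with outliers.

Several of our tools are borrowed. Lemma~\ref{lem:forest} is the exchange forest of~\cite{PTW,DGG}, restated as an assignment. Lemma~\ref{lem:add} and its proof are standard~\cite{KPR,CW,Arya}, and the version with outliers appears in~\cite{DGG}. Greedy tree partitions such as Lemma~\ref{lem:groups} are folklore; see Frederickson~\cite{Fred} for bounded degree. Friggstad et al.~\cite{FKRS} analyzed plain multiple swaps for the uncapacitated problem with outliers, and their test swaps already contain two exceptional parts that are opened but not closed. Vertices with at most two fractional coordinates are a familiar device in LP rounding, used for clustering with outliers by Krishnaswamy, Li, and Sandeep~\cite{KLS}. Our main contribution is to use such a vertex to select the test swap.

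\section{The Local Search Algorithm and the Exchange Graph}\label{sec:alg}
We may assume that $z$ and the capacities are integers, that $z<|V_C|$, and that the instance is feasible. Outliers are assigned to a dummy node $o$, which is always available, has capacity $z$, and satisfies $d(v,o)=0$ for all $v\in V$. We do not count $o$ as a facility. The triangle inequality survives in the form
\begin{equation}\label{eq:tri}
d(a,t)\le d(a,b)+d(b,t)\qquad\text{for } a,b\in V \text{ and } t\in V\cup\{o\}.
\end{equation}

An \emph{assignment to $S\subseteq V_F$} is a map $\sigma:V_C\to S\cup\{o\}$ in which the \emph{load} $|\sigma^{-1}(i)|$ of each node $i$ is at most its capacity. Put
\[
c(\sigma)=\sum_{j\in V_C}d(j,\sigma(j)),\qquad \cost(S)=f\cdot|S|+\min_\sigma c(\sigma),
\]
where the minimum is over assignments to $S$ and is $\infty$ if there are none. This minimum is a transportation problem with integer supplies and capacities. It can therefore be computed in polynomial time, and \emph{its value does not change if clients may be split fractionally}.

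Fix an integer $r\ge 15$ and let $\rho=4r^2$. The algorithm starts from $S=V_F$ and applies the following operation for as long as it can.
\begin{itemize}
\item \textbf{swap}: If some $S'\subseteq V_F$ has $|S\triangle S'|\le\rho$ and $\cost(S')<\cost(S)-f/r$, set $S\gets S'$.
\end{itemize}
An iteration examines $n^{O(\rho)}$ sets. No set has a cheaper assignment than $V_F$, so the cost can fall by at most $nf$ in total. Hence at most $rn$ swaps are made (none if $f=0$).

From here on $S$ is the output, so that
\begin{equation}\label{eq:local}
\cost(S')-\cost(S)\ge -f/r\qquad\text{whenever } |S\triangle S'|\le\rho.
\end{equation}
Let $S^*$ be an optimal solution; it is nonempty because $z<|V_C|$. Let $\sigma$ and $\sigma^*$ be cheapest assignments to $S$ and $S^*$. Discarding a client is free, so we may assume that each has exactly $z$ outliers. Write
\[
F=f\cdot|S|,\qquad C=c(\sigma),\qquad F^*=f\cdot|S^*|,\qquad C^*=c(\sigma^*).
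\]

\paragraph{The Exchange Graph.}
Let $\tau$ be an assignment to $S^*$. A client $j$ \emph{moves} if $\tau(j)\neq\sigma(j)$. In that case $\sigma(j)$ \emph{loses} $j$ and $\tau(j)$ \emph{gains} $j$. The \emph{exchange graph} $H(\tau)$ is the simple undirected graph on $S\cup S^*$ in which two facilities are adjacent if some client moves from one to the other. A facility in $S\cap S^*$ is a single node, and $o$ is not a node.

\begin{lemma}\label{lem:forest}
There is an assignment $\tau$ to $S^*$ with exactly $z$ outliers such that
\begin{enumerate}[label=(\roman*)]
\item $c(\tau)\le 2C+C^*$;
\item no facility both gains and loses a client;
\item $H(\tau)$ is a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(j)=\sigma(j)$ if $\sigma(j)\ne o$, and $\pi(j)=j$ otherwise. Then $\pi(j)\in V$ and $\sum_j d(j,\pi(j))=C$. Define $\mu(\tau)=\sum_j d(\pi(j),\tau(j))$. Among the assignments with the same loads as $\sigma^*$, choose $\tau$ to minimize first $\mu(\tau)$, then the number of moving clients, and then the number of edges of $H(\tau)$.

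(i) Two applications of \eqref{eq:tri} give $c(\tau)\le C+\mu(\tau)\le C+\mu(\sigma^*)\le 2C+C^*$.

(ii) Suppose that facility $i$ gains $j$ and loses $j'$, and let $t=\tau(j')$. Send $j$ to $t$ and $j'$ to $i$ instead. The loads are unchanged. The contribution of these two clients to $\mu$ goes from $d(\pi(j),i)+d(i,t)$ to $d(\pi(j),t)$, which is no larger by \eqref{eq:tri}. Fewer clients now move, contrary to the choice of $\tau$.

(iii) By (ii), a cycle has the form $s_1,t_1,\dots,s_q,t_q$, where the $s_a$ only lose clients and the $t_a$ only gain them. Put $t_0=t_q$. Reversing the cycle if necessary, assume $\sum_a d(s_a,t_{a-1})\le\sum_a d(s_a,t_a)$. Let $x$ be the minimum over $a$ of the number of clients moving from $s_a$ to $t_a$. For every $a$, redirect $x$ of these clients to $t_{a-1}$. The loads and the set of moving clients are unchanged, and $\mu$ does not increase. An edge disappears and none is created, again contrary to the choice of $\tau$.
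\end{proof}

\section{\ucflo Analysis}\label{sec:analysis}
The assignment cost is bounded by the usual swaps that open one facility.

\begin{lemma}\label{lem:add}
$C\le C^*+(1+1/r)\cdot F^*$.
\end{lemma}

\begin{proof}
Draw an arc from $\sigma(j)$ to $\sigma^*(j)$ for each client $j$. The out-degree $\ell(t)$ and in-degree $\ell^*(t)$ of a node $t$ are its loads under $\sigma$ and $\sigma^*$. By flow decomposition, the arcs split into cycles (including loops) and paths, with exactly $\max\{0,\ell^*(t)-\ell(t)\}$ paths ending at each node $t$. Since $\ell(o)=\ell^*(o)$, all paths end in $S^*$. For $t\in S^*$, let $Q_t$ be the set of clients on the paths ending at $t$. Add the clients on cycles to any one $Q_t$, so that these sets partition $V_C$.

Switching the clients of $Q_t$ from $\sigma$ to $\sigma^*$ makes the load of $t$ equal to $\max\{\ell(t),\ell^*(t)\}$ and raises no other load. The result is therefore an assignment to $S\cup\{t\}$, and \eqref{eq:local} gives
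\[
\sum_{j\in Q_t}\bigl(d(j,\sigma(j))-d(j,\sigma^*(j))\bigr)\le f+f/r .
\]
Summing over $t\in S^*$ proves the lemma.
\end{proof}

The main step is the following bound on the opening cost.

\begin{theorem}\label{thm:fac}
$F\le F^*+C+C^*+\frac{14}{r}\,(F+F^*)$.
\end{theorem}

Adding $C$ to both sides and applying Lemma~\ref{lem:add} to the resulting term $2C$, we get
\[
F+C\le\Bigl(3+\frac{16}{r}\Bigr)F^*+3C^*+\frac{14}{r}\,F,
\qquad\text{so}\qquad
\cost(S)\le\frac{3r+16}{r-14}\cdot\cost(S^*).
\]
The ratio equals $3+58/(r-14)$. Taking $r=14+\lceil 58/\epsilon\rceil$ proves Theorems~\ref{thm:ucfl} and~\ref{thm:ucflo}.

It remains to prove Theorem~\ref{thm:fac}. Let $N=|S\cup S^*|$. If $N\le\rho$, then \eqref{eq:local} applies to $S'=S^*$ and gives $F\le F^*+C^*+f/r$. This suffices because $f\le F^*$. So assume that $N>\rho=4r^2$.

\subsection{Grouping the Forest}
Fix $\tau$ as in Lemma~\ref{lem:forest}, and root each tree of $H(\tau)$ arbitrarily.

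\begin{lemma}\label{lem:groups}
The nodes of $H(\tau)$ can be partitioned into $m\le\lceil N/r\rceil$ groups $B_1,\dots,B_m$, each with fewer than $2r$ nodes, such that each set $P_k=\{v\notin B_k: v\text{ has a child in }B_k\}$ has at most one element.
\end{lemma}

\begin{proof}
Hang all the trees from an auxiliary root. While at least $r$ original nodes remain, let $v$ be a deepest node with at least $r$ remaining proper descendants. The subtree of each child of $v$ has at most $r$ nodes. Collect these subtrees one at a time until they hold at least $r$ nodes, and hence fewer than $2r$. Make these nodes a group and delete them. Their only outside parent is $v$, and every surviving node keeps its parent. At the end, any remaining original nodes form a last group, whose only outside parent is the auxiliary root.
\end{proof}

Since $N>4r^2$ and the groups have fewer than $2r$ nodes,
\begin{equation}\label{eq:m}
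r\le m\le 2N/r .
\end{equation}

We now give each moving client $j$ to one group. If $\sigma(j)$ and $\tau(j)$ are both facilities, one is a child of the other, and $j$ goes to the group containing the child. Otherwise exactly one of them is a facility, and $j$ goes to the group containing it. Let $J_k$ be the set of clients given to $B_k$. Every facility that gains or loses a client of $J_k$ then lies in $B_k\cup P_k$.

The facilities that group $k$ proposes to open and to close are, respectively,
\[
A_k=(B_k\cup P_k)-S
\qquad\text{and}\qquad
T_k=B_k-(S^*\cup P_1\cup\dots\cup P_m).
\]
Here $A_k\subseteq S^*-S$, the sets $T_k$ are disjoint subsets of $S-S^*$, and $|A_k|+|T_k|\le|B_k\cup P_k|\le 2r$. We record two properties.
\begin{enumerate}[label=(\alph*)]
\item If $j\in J_k$, then $\tau(j)\in S\cup A_k\cup\{o\}$. Also $\tau(j)$ lies in no $T_l$, because $\tau(j)\in S^*\cup\{o\}$.
\item If $\sigma(j)\in T_k$, then $j\in J_k$. Indeed, $j$ moves because $\sigma(j)\notin S^*$, and $\sigma(j)\notin B_l\cup P_l$ for $l\ne k$.
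\end{enumerate}

Suppose the clients of $J_k$ are switched from $\sigma$ to $\tau$. Let $\Delta_k$ be the change in the number of outliers, let $w_k$ be the change in assignment cost, and put
\[
g_k=w_k+f\cdot(|A_k|-|T_k|).
\]
The sets $J_k$ partition the moving clients, so $\sum_k\Delta_k=z-z=0$ and $\sum_k w_k=c(\tau)-C\le C+C^*$. Since $|P_k|\le1$, we also have $\sum_k|A_k|\le|S^*-S|+m$ and $\sum_k|T_k|\ge|S-S^*|-m$. Therefore
\begin{equation}\label{eq:sum}
\sum_k g_k\le C+C^*+F^*-F+2mf .
\end{equation}

\subsection{Finding One Balanced Swap}
A group with $\Delta_k>0$ would exceed the outlier budget on its own. The next lemma selects a few groups whose imbalances cancel.

\begin{lemma}\label{lem:vertex}
There is a vector $y\in[0,1]^m$ with at most two fractional coordinates such that
\[
\sum_k y_k=r,\qquad \sum_k y_k\Delta_k=0,\qquad \sum_k y_kg_k\le\frac rm\sum_k g_k .
\]
\end{lemma}

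\begin{proof}
The two equations define a polytope inside $[0,1]^m$. It contains $(r/m,\dots,r/m)$, because $r\le m$ and $\sum_k\Delta_k=0$. Take a vertex $y$ that minimizes $\sum_k y_kg_k$ over this polytope. At a vertex, $m$ linearly independent constraints are tight, so at least $m-2$ coordinates are $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fac}]
With $y$ from Lemma~\ref{lem:vertex}, we test the set
\[
S'=\Bigl(S\cup\bigcup_{k:\,y_k>0}A_k\Bigr)-\bigcup_{k:\,y_k=1}T_k .
\]
At most $r+2\le 2r$ coordinates of $y$ are nonzero, so $|S\triangle S'|\le 2r\cdot 2r=\rho$. Moreover,
\begin{equation}\label{eq:count}
|S'|-|S|\le\sum_{k:\,y_k>0}|A_k|-\sum_{k:\,y_k=1}|T_k|\le\sum_k y_k\bigl(|A_k|-|T_k|\bigr)+4r ,
\end{equation}
since each of the at most two fractional coordinates causes an error of $(1-y_k)|A_k|+y_k|T_k|\le 2r$.

For every $k$ and every $j\in J_k$, assign a fraction $y_k$ of $j$ to $\tau(j)$ and the rest to $\sigma(j)$. Leave all other clients where $\sigma$ puts them. This is a feasible fractional assignment to $S'$:
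\begin{itemize}
\item By (a) and (b), it uses only nodes of $S'\cup\{o\}$.
\item By Lemma~\ref{lem:forest}(ii), the load of each facility lies between its loads under $\sigma$ and under $\tau$, so it is within capacity.
\item The load of $o$ is $z+\sum_k y_k\Delta_k=z$.
\end{itemize}
Its cost is $C+\sum_k y_kw_k$, so some integral assignment to $S'$ costs no more. Combining this with \eqref{eq:local}, \eqref{eq:count}, Lemma~\ref{lem:vertex} and \eqref{eq:sum}, we obtain
\[
-\frac fr\le\cost(S')-\cost(S)\le\sum_k y_kg_k+4rf\le\frac rm\bigl(C+C^*+F^*-F+6mf\bigr).
\]
Multiplying by $m/r$ gives $F\le F^*+C+C^*+7mf$. Finally, $mf\le 2Nf/r\le 2(F+F^*)/r$ by \eqref{eq:m}, which yields the theorem.
\end{proof}

\end{document}
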